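\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\begin{document}

\noindent{\Large\bf Diverging Conductance\\
in a Two-dimensional Pure-Random Structure}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\small{\bf Abstract.}
When a pure square lattice is coupled to a random one through the plaquette
centers, a few plane waves avoid the random sites. Xiong, Katomeris and
Evangelou concluded that this structure is a marginal metal, of conductivity
$2e^2/h$, for energies $-4<E<0$. We prove that its conductance diverges. For
their box disorder, of any strength, and at every energy in the window, the
Landauer conductance of an $L\times L$ sample exceeds $L^{1/2-o(1)}e^2/h$ with
probability tending to one. A square-root law had been predicted for couplings
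of this type from Drude theory and numerics. Our derivation keeps all
interference effects and needs no small parameter. If the site energies also
have a Lorentzian component, however narrow, the mean conductance lies between
two multiples of $[-E/(E+4)]^{1/4}\sqrt L$ inside the window and stays bounded
for $0<E<4$.

\medskip\noindent{\bf Keywords:} Localization, $2D$ metal, Landauer
conductance, Superdiffusion}

\section{Introduction}

Whether independent electrons can conduct in a disordered two-dimensional
($2D$) system is one of the oldest questions in the theory of localization
\cite{And}. With time-reversal and spin-rotation symmetry, scaling theory says
that they cannot, because the dimensionless conductance $g$ of a square falls
with its side $L$ \cite{Abr}. For the ordinary Anderson model with box
disorder, a recent preprint establishes pure point spectrum at every disorder
strength \cite{OAI}.

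Structures in which only some of the sites are random can behave differently.
In Refs.~\cite{XEE,XKE} a pure plane coupled to a random plane was shown to
carry one perfectly transmitted channel for $-4<E<0$. The other states were
taken to be localized, which gives the scale-invariant conductivity
$\sigma_0=2e^2/h$, or $g=1$ per spin, and first-order transitions at the two
ends of the window. Much later Huang, Wang, Ren and Fang \cite{HWRF} studied
clean bands whose hybridization with a disordered system has nodes. They argued
that a wave at a distance $q$ from a simple node has a mean free path of order
$q^{-2}$. For a $2D$ square this leads to
\[
g\sim\sqrt L .
\]
Their law rests on the Drude approximation, an estimate of the leading
interference correction, and simulations.

As far as we know, no growth of the conductance has been proved for these
systems. A proof must bound the exact averaged response of the random plane at
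the nodal momentum. In the structure of Ref.~\cite{XKE} the two planes have
the same dispersion, so that without disorder this response is infinite. The
Wegner estimate \cite{Weg} controls only its average over all momenta. We
shall obtain the missing bound and deduce the following result. For box
disorder of any width $W>0$, any coupling $t\ne0$ and any $E\in(-4,0)$, there
is a constant $C$ such that
\begin{equation}\label{main}
\mathbb P(g<N)\le\frac{N^2}{L}\exp\big[C(\ln\ln L)^3\big]
\end{equation}
for all large $L$ and all integers $N\ge1$. Thus $g\ge L^{1/2-o(1)}$ with
probability tending to one.

We also consider site energies with an additional independent Lorentzian term
of any half-width $\gamma>0$. In that case we prove, for $-4<E<0$,
\begin{equation}\label{two}
c\,\Phi\le\liminf_{L\to\infty}\frac{\E g}{\sqrt L}
\le\limsup_{L\to\infty}\frac{\E g}{\sqrt L}\le C\,\Phi,
\qquad \Phi=\frac1{|t|}\Big(\frac{-E}{E+4}\Big)^{1/4}.
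\end{equation}
Here $\E$ is the disorder average, and $c,C>0$ depend only on $W$ and $\gamma$.
For $0<E<4$ the same model has $\E g=O(1)$.

Section 2 defines the structure and its conductance. Section 3 reduces
Eq.~(\ref{main}) to a bound on the averaged Green function, which is proved in
Sections 4 and 5. The Lorentzian case occupies Section 6, and Section 7
discusses the results.

\section{The model}

Special unscattered waves are known to enhance transport in the random dimer
chain \cite{DWP} and in chains with nodal impurities \cite{WRF}. In $2D$,
square-root laws have been predicted for disorder arranged in stripes
\cite{Gat,Bhat}. Rigorous work on potentials confined to a sublattice has
produced diverging moments of wave packets \cite{ES}, absolutely continuous
spectrum in wave guides \cite{KK}, and nontrivial spreading due to solutions
that vanish on the random sites \cite{HKK}. We shall show that about $\sqrt L$
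further waves, which do couple to the random sites, cross the sample.

We take the Hamiltonian of Ref.~\cite{XKE}, with lengths measured in the
lattice constant of one plane. Sites are $x=(x_1,x_2)$, where $x_2$ is periodic
with even period $L$. The pure plane is infinite along $x_1$ and provides the
leads. The random plane $\Gamma$ occupies $1\le x_1\le L$. Then
\begin{equation}
H=\begin{pmatrix}\Delta&T\\T^*&\Delta_\Gamma+V\end{pmatrix},\qquad
(T^*\phi)(x)=t\sum_{e\in\{0,1\}^2}\phi(x+e),
\end{equation}
where $\Delta$ and $\Delta_\Gamma$ are nearest-neighbor hoppings of unit
amplitude. The $V_x$ are independent and uniform on $I=[-W/2,W/2]$. The
dispersion and the modulus of the coupling are
\[
\epsilon(k)=2\cos k_1+2\cos k_2,\qquad
\tau(k)=4\,|t\cos(k_1/2)\cos(k_2/2)|.
\]

The open channels $a$ are the waves $\phi_a=e^{ik\cdot x}/\sqrt{Lv}$ with
$\epsilon(k)=E$, $k_2\in(2\pi/L)\mathbb Z$ and speed $v=2|\sin k_1|$. As usual
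we omit sizes $L$ for which $E$ is a channel threshold. With
$G_p=(\Delta-E-i0)^{-1}$, elimination of the pure plane gives the Green
function on $\Gamma$,
\[
G=(V+K)^{-1},\qquad K=\Delta_\Gamma-E-T^*G_pT .
\]
It exists almost surely, since $\det(V+K)$ is a nonzero polynomial. Writing
$w_a=T^*\phi_a$ and $\im K=(K-K^*)/2i$, we have
\begin{equation}\label{K}
K^{\top}=K,\qquad -\im K=\tfrac12\sum_aw_aw_a^*,\qquad
|w_a(x)|^2=\frac{\tau^2}{Lv}.
\end{equation}
An incident wave $\phi_a$ produces $-Gw_a$ on $\Gamma$ and $\phi_a+G_pTGw_a$ on
the pure plane. Its outgoing part gives the unitary scattering matrix \cite{MW}
and the conductance per spin, in units of $e^2/h$,
\begin{equation}\label{S}
S_{a'a}=\delta_{a'a}+i\,w_{a'}^*Gw_a,\qquad
g=\sum_{a,a'\ \mathrm{right\ moving}}|S_{a'a}|^2 .
\end{equation}
Unless stated otherwise, constants may depend on $E,W,t,\gamma$, but not on $L$
or on the cell radius $R$ introduced below.

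\section{Ballistic channels in the $2D$ random structure}

Fix $E\in(-4,0)$ and write $k_2=\pi+q$. For small $q$ the channel is open, and
Eq.~(\ref{K}) gives
\begin{equation}\label{w}
\|w_a\|^2=\frac{L\tau^2}{v}=\frac{Lq^2}{\Phi^2}\,\big(1+O(q^2)\big).
\end{equation}
At $q=0$ we recover the unscattered channel of Refs.~\cite{XEE,XKE}. For its
neighbors we use
\begin{equation}\label{loss}
1-|S_{aa}|^2\le2(1-\re S_{aa})=2\,w_a^*(\im G)\,w_a .
\end{equation}

Let $\eta=L^{-3}$ and $G_\eta=(V+K-i\eta)^{-1}$, and let $\Lambda$ stand for any
quantity of the form $\exp[C(\ln\ln L)^3]$. In the next two sections we prove
that, for some $R\le C\ln\ln L$, every real $f$ supported in
$\Gamma^\circ=\{R<x_1\le L-R\}$ satisfies
\begin{equation}\label{key}
\E\,\im f^{\top}G_\eta f\le\Lambda\|f\|^2 .
\end{equation}

To pass from Eq.~(\ref{key}) to Eq.~(\ref{main}) we need the elementary bound
$\E\im G_{xx}\le\pi/W$. It follows by integrating over $V_x$, and it holds for
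$G_\eta$ too. The part $w'$ of $w_a$ outside $\Gamma^\circ$ occupies $2RL$ sites
and has $\|w'\|^2=(2R/L)\|w_a\|^2$. Bounding the positive matrix $\im G_\eta$ on
these sites by its trace gives $\E\,w'^*(\im G_\eta)w'\le CR^2\|w_a\|^2$. We
apply Eq.~(\ref{key}) to the real and imaginary parts of $w_a-w'$ and find
\[
\E\,w_a^*(\im G_\eta)w_a\le\Lambda\|w_a\|^2 .
\]
By Eq.~(\ref{K}), $\|Gw_a\|^2\le2\tr\im G$ and
$\|G_\eta^*w_a\|^2\le2\tr\im G_\eta$. Since $G_\eta-G=i\eta G_\eta G$, the
Cauchy--Schwarz inequality gives
\[
\E\,|w_a^*(G_\eta-G)w_a|\le2\pi\eta L^2/W=O(1/L).
\]

We may assume $N\le\sqrt L$. Take the $2N+1$ right-moving channels with
$|q|\le2\pi N/L$. By Eqs.~(\ref{w}) and (\ref{loss}), each has
$\E(1-|S_{aa}|^2)\le\Lambda N^2/L$. If $g<N$, the arithmetic mean of the
nonnegative numbers $1-|S_{aa}|^2$ over these channels exceeds $1/2$. Markov's
inequality now gives Eq.~(\ref{main}).

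\section{Resonant cells}

To prove Eq.~(\ref{key}) we place weak absorbers in rare regions which trap a
wave of energy $E$. The phase of a trapped wave is almost random, so the
absorbers hardly change the averaged Green function. Once they are present,
conservation of flux bounds it. The use of rare resonant cells, selected from
the box distribution by an acceptance step, is borrowed from Ref.~\cite{OAI},
where it serves to prove localization. We construct the cell for the present
structure and derive all the estimates that we need.

Following von Neumann and Wigner \cite{vNW}, we choose the trapped wave first
and solve for the potential. Let $D=\Delta-E$ and $P=D^2-T^*T$, with symbols
$d=\epsilon-E$ and $d^2-\tau^2$. Since $T$ and $D$ commute in the bulk,
\begin{equation}\label{local}
KD\varphi=P\varphi
\end{equation}
whenever $\varphi$ vanishes on the first two and last two columns of $\Gamma$.

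On the diagonal $k_1=k_2$, the function $d+\tau$ is positive at $0$ and negative
at $\pi$. It therefore has a zero at which $d=-\tau\ne0$. Near this zero choose
$k\in2\pi\mathbb Q^2$ with $d\ne0$ and $|d^2-\tau^2|\le W|d|/8$. The function
$\cos(k\cdot y+\vartheta)$ takes finitely many values on $\mathbb Z^2$, and we
choose $\vartheta$ so that none is zero. With $|y|$ the maximum norm, put
\[
\varphi(y)=e^{-\kappa|y|}\cos(k\cdot y+\vartheta),\qquad
V^0=-P\varphi/D\varphi .
\]
Pointwise, $D\varphi=(d+O(\kappa))\varphi$ and
$P\varphi=(d^2-\tau^2+O(\kappa))\varphi$. We fix $\kappa>0$ so small that
$|V^0|\le W/4$ everywhere.

A {\it cell} is a box $|y|\le R$. It consists of the center $y=0$, the core
$0<|y|\le R-4$, and the remaining ring of $n\le CR$ sites. Suppose that
\begin{equation}\label{window}
|V_y-V^0_y|\le C_0^{-R}\quad\mbox{on the core},
\end{equation}
and give the center the energy $\lambda_0=V^0_0$. In the equation
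$(P+VD)\varphi'=0$ at $y$, the only site of column $y_1+2$ is $y+(2,0)$, and its
coefficient is one. We can thus solve these equations for all $|y|\le R-4$,
column by column, keeping $\varphi'=\varphi$ on the sites not so determined.
Errors grow by a bounded factor per column. For a large constant $C_0$ we
therefore have $|\varphi'-\varphi|\le e^{-\kappa R}$.

Now set $\varphi'=0$ for $|y|>R-2$, and let $\psi=D\varphi'/(D\varphi')_0$. For
large $R$ this real vector is supported in the cell and has $\psi_0=1$ and
$\|\psi\|\le C$. By Eq.~(\ref{local}), for any position of the cell inside
$\Gamma$,
\begin{equation}\label{trap}
(V+K)\psi=0\ \mbox{ off the ring},\qquad
|\psi_y|+|(K\psi)_y|\le Ce^{-\kappa R}\ \mbox{ on the ring}.
\end{equation}

We next allow complex site energies $\zeta_y$ with $\im\zeta_y\le0$, and write
\[
M=\zeta+K-i\eta,\qquad u=M^{-1}f .
\]
When a single $\zeta_y$ is varied, $M$ stays invertible for $\im\zeta_y<\eta$.
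By Cramer's rule each $u_x$ depends on this variable as
\begin{equation}\label{mob}
\chi(\zeta)=\frac{\alpha\zeta+\beta}{\zeta-\Sigma},\qquad\im\Sigma\ge\eta,
\end{equation}
with $\alpha=0$ if $y=x$. As in the classical treatment of analytic disorder
\cite{CFS}, we shall deform contours of integration. For $\lambda\in I$ and
$0<h\le1$ define a weight and a path $\mathcal C_h$ by
\[
\rho(\lambda)=(1-4\lambda^2/W^2)^4,\qquad
\zeta(\lambda)=\lambda-ih(1-4\lambda^2/W^2).
\]
Let $\|\chi\|^2=\int_I\rho|\chi|^2$, and let $J,J'$ be horizontal segments in
the rectangle $I-i[0,1]$. Every function (\ref{mob}) obeys
\begin{align}
\int_{\mathcal C_h}|\rho|\,|\chi|^2\,|d\zeta|&\le(1+C\sqrt h)\,\|\chi\|^2,
\label{a}\\
\int_{\mathcal C_h}|\rho|\,|\chi|^2\,\frac{|d\zeta|}{|\im\zeta|}
&\le Ch^{-3}\|\chi\|^2,\label{b}\\
\int_J|\chi|&\le C\,|J'|^{-2}\ln(1/\eta)\int_{J'}|\chi| .\label{c}
\end{align}

To see this put $m=(|\alpha|+|\beta|)/(1+|\Sigma|)$. In the rectangle
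$|\zeta-\Sigma|\le C(1+|\Sigma|)$, whence $m\le C\|\chi\|$ and
$m\le C|J'|^{-2}\int_{J'}|\chi|$. In the other direction,
\[
|\chi(\zeta)|\le Cm\big(1+|\zeta-\Sigma|^{-1}\big),
\]
and integration over $J$ gives Eq.~(\ref{c}). On $\mathcal C_h$ we have
$|\zeta-\Sigma|\ge|\im\zeta|$ and
$|\rho(\zeta)\,d\zeta|\le(1+Ch)\rho(\lambda)\,d\lambda$, which gives
Eq.~(\ref{b}). Finally $|\zeta-\Sigma|\ge|\lambda-\Sigma|$, so that
\[
|\chi(\zeta)|\le|\chi(\lambda)|+\frac{|\alpha\im\zeta|}{|\zeta-\Sigma|}
\le|\chi(\lambda)|+Cm\Big(h+\frac{h}{|\lambda-\re\Sigma+ih|}\Big).
\]
The last term has norm at most $Cm\sqrt h$, and Eq.~(\ref{a}) follows.

We now choose
\[
s_0=1/\ln L,\qquad R=\lceil2\kappa^{-1}\ln\ln L\rceil .
\]
Consider a cell centered at $x$ whose core is fixed and satisfies
Eq.~(\ref{window}). Fix arbitrary $\zeta_y$ outside the cell, and set
$\zeta_x=V_x-is$ with $0\le s\le s_0$. Let $\langle\cdot\rangle$ be the average
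over independent real values of $V$ at the center and on the ring, each with
density proportional to $\rho$. We claim that
\begin{equation}\label{phase}
|\langle u_x^2\rangle|\le Cs_0\,\langle|u_x|^2\rangle ,
\end{equation}
uniformly in $f$ and in the exterior of the cell.

Since $\rho$ and $u_x^2$ are analytic, we may move every ring variable to
$\mathcal C_h$ with $h=n^{-2}$. Write $u_x=\beta/(\zeta_x-\Sigma)$, where $\beta$
and $\Sigma$ do not depend on $\zeta_x$. To locate $\Sigma$, evaluate $M$ at
$\zeta_x=\lambda_0$, put $r=M\psi$, and let a prime denote deletion of the site
$x$. Because $M$ is symmetric and $\psi_x=1$, its Schur complement at $x$ is
\[
\lambda_0-\Sigma=\psi^{\top}r-r'^{\top}(M')^{-1}r' .
\]
The matrix $-\im M'$ dominates the diagonal matrix $\eta+|\im\zeta_y|$. The
last term is therefore at most $\sum_y|r_y|^2/(\eta+|\im\zeta_y|)$ in modulus.
By Eq.~(\ref{trap}), $r=-i\eta\psi$ off the ring and $r=O(e^{-\kappa R})$ on it.
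Hence
\begin{equation}\label{sigma}
|\Sigma-\lambda_0|\le C\eta+Ce^{-2\kappa R}\sum_{y\in\mathrm{ring}}
\frac1{|\im\zeta_y|}.
\end{equation}

Let $U$ be the value of $u_x$ at $\zeta_x=\lambda_0-i(s+s_0)$. We move the
central variable to $\mathcal C_1$, where $|\rho|\le C|\im\zeta|^4$, and obtain
\[
\Big|\int_I\frac{\beta^2\rho(\lambda)\,d\lambda}{(\lambda-is-\Sigma)^2}\Big|
\le\frac{C|\beta|^2}{1+|\Sigma|^2}
\le C\big(s_0^2+|\Sigma-\lambda_0|\big)|U|^2 .
\]
Insert Eq.~(\ref{sigma}) and return the ring variables to the real axis one at
a time, using Eqs.~(\ref{a}) and (\ref{b}) with $\chi=U$. The factors from
Eq.~(\ref{a}) multiply to at most $(1+C/n)^n$, which is bounded. Thus
\[
|\langle u_x^2\rangle|\le C\big(s_0^2+\eta+n^7e^{-2\kappa R}\big)
\langle|U|^2\rangle\le Cs_0^2\,\langle|U|^2\rangle .
\]
For $|V_x-\lambda_0|\le s_0$ we have
$|V_x-is-\Sigma|\le2|\lambda_0-i(s+s_0)-\Sigma|$, and so $|u_x|\ge|U|/2$. It
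follows that $\langle|U|^2\rangle\le Cs_0^{-1}\langle|u_x|^2\rangle$, which
proves Eq.~(\ref{phase}).

\section{The averaged Green function}

We select cells without altering the distribution of $V$. Mark each site of
$\Gamma^\circ$ independently with probability $1/2$. Call a marked site a
{\it candidate} if no other mark lies within distance $2R$. The cells centered
at different candidates are disjoint. If the core of a candidate satisfies
Eq.~(\ref{window}), accept it with probability $\prod\rho(V_y)$, where the
product runs over its center and ring. Otherwise reject it. Let $X$ be the set
of accepted centers. Given the marks, $X$ and all other site energies, the
center and ring of an accepted cell have exactly the distribution used in
$\langle\cdot\rangle$.

For real $f$ supported in $\Gamma^\circ$, put $\zeta=V-is1_X$ and
$F(s)=\E f^{\top}u$. The left side of Eq.~(\ref{key}) is $\im F(0)$. The symmetry
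of $M$ and the identity $\im f^{\top}u=-u^*(\im M)u$ give
\begin{equation}\label{ward}
F'(s)=i\,\E\sum_{x\in X}u_x^2,\qquad
\im F(s)\ge(s+\eta)\,\E\sum_{x\in X}|u_x|^2 .
\end{equation}
By Eq.~(\ref{phase}), $|F'|\le Cs_0\im F/(s+\eta)$. Integration yields
\begin{equation}\label{flow}
\im F(0)\le(1+s_0/\eta)^{Cs_0}\im F(s_0)\le C\im F(s_0),
\end{equation}
because $s_0\ln(1/\eta)=3$.

It remains to bound $\im F(s_0)$. Every $x\in\Gamma^\circ$ has a chance of
being an absorber, and we show that at $s=s_0$
\begin{equation}\label{comp}
\E|u_x|\le\Lambda\,\E\big[1_{x\in X}|u_x|\big].
\end{equation}
Given a pattern $\omega$ of marks, form $\omega^*$ by marking $x$ and erasing
all other marks within distance $2R$ of it. Let $B$ be the union of the cell at
$x$ and the cells of the sites which are candidates in just one of the two
patterns. Then $|B|\le CR^2$, and all other candidate cells are disjoint from
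$B$. For either pattern, $\zeta$ outside $B$ is independent of $\zeta$ on $B$,
and its distribution is the same in both cases. We hold it fixed.

Under $\omega$, the law of $\zeta$ on $B$ is at most $W^{-|B|}$ times the
product of length measures on $I\cup(I-is_0)$. Under $\omega^*$, restrict to
the event that all candidates in $B$, including $x$, are accepted. This
restricted law is at least $C^{-|B|}$ times a product of length measures on
horizontal segments, each of length at least $C_0^{-R}$. Applying
Eq.~(\ref{c}) in each variable gives
\[
\E\big[|u_x|\,\big|\,\omega\big]\le(C^R\ln L)^{|B|}\,
\E\big[1_{x\in X}|u_x|\,\big|\,\omega^*\big].
\]
At most $2^{CR^2}$ patterns share the same $\omega^*$. Since $R\le C\ln\ln L$,
this proves Eq.~(\ref{comp}).

From Eqs.~(\ref{ward}) and (\ref{comp}) and the Cauchy--Schwarz inequality,
\[
\im F(s_0)\le\sum_x|f_x|\,\E|u_x|
\le\Lambda\|f\|\,\big[\im F(s_0)/s_0\big]^{1/2}.
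\]
Hence $\im F(s_0)\le\Lambda^2\|f\|^2\ln L$. Together with Eq.~(\ref{flow}) this
gives Eq.~(\ref{key}), and the proof of Eq.~(\ref{main}) is complete.

\section{Disorder with a Lorentzian component}

Let the site energies now be $V_x+\gamma\xi_x$, with independent standard
Cauchy variables $\xi_x$. We hold $V$ fixed and average over $\xi$. Following
Lloyd \cite{Llo}, we compare with the absorbing system
$\hat G=(V+K-i\gamma)^{-1}$, and we represent the absorption by a probe at each
site \cite{But}. Its unitary scattering matrix $\hat S$ is given by
Eq.~(\ref{S}), with $\hat G$ in place of $G$ and with the vectors
$\sqrt{2\gamma}\,\delta_x$ added to the $w_a$.

Replacing $-i\gamma$ by $\gamma\xi_y$ closes the probe $y$. By the rank-one
resolvent formula, the scattering matrix between the remaining ports changes
from $S$ to
\begin{equation}\label{close}
S'_{\mu\nu}=S_{\mu\nu}+\frac{S_{\mu y}S_{y\nu}}{z-S_{yy}},\qquad
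z=\frac{\xi_y-i}{\xi_y+i}.
\end{equation}
If $|S_{yy}|=1$ the probe is decoupled and nothing changes. Otherwise, since
$z$ is uniform on the unit circle, $(z-S_{yy})^{-1}$ has mean zero and mean
square modulus $(1-|S_{yy}|^2)^{-1}$.

Closing all probes in turn gives $\E_\xi S_{aa}=\hat S_{aa}$, and
$|\hat S_{aa}-1|\le\|w_a\|^2/\gamma$. By Eq.~(\ref{w}), every channel with
$Lq^2\le\gamma\Phi^2/2$ has $\E|S_{aa}|^2\ge1/4-o(1)$. Counting these channels
proves the lower bound in Eq.~(\ref{two}).

For the upper bound we use the port energy and its monotonicity from
Ref.~\cite{OAI}. Assign the voltage $\theta=0$ to the left lead, $\theta=1$ to
the right lead, and $\theta=x_1/(L+1)$ to the probe $x$. Define
\[
Q=\tfrac12\|\nabla S\|_{\rm HS}^2,\qquad
(\nabla S)_{\mu\nu}=(\theta_\mu^{\rm out}-\theta_\nu^{\rm in})S_{\mu\nu},
\]
where $\theta^{\rm in}$ and $\theta^{\rm out}$ are the voltages at which a wave
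enters and leaves. Equation (\ref{close}), unitarity and time reversal give
\[
\E_{\xi_y}Q'=Q-\frac{\big[\sum_\mu|S_{\mu y}|^2
(\theta^{\rm out}_\mu-\theta_y)\big]^2}{1-|S_{yy}|^2}\le Q .
\]
When all probes are closed $Q=g$, so $\E_\xi g\le Q(\hat S)$.

The potential $V$ can be removed at the cost of a constant. Let the index $0$
refer to $V=0$, and put $Y=\hat S_0-1$. The resolvent identity gives
$\hat S=\hat S_0+YZY$, where
\[
Z=\frac{i}{2\gamma}V(1+\hat G_0V)^{-1}=\frac{i}{2\gamma}(V-V\hat GV)
\]
acts on the probes. Since $V$ commutes with $\theta$, we have
$[\theta,Z]=Z(\nabla\hat S_0)Z$, and hence
\[
\nabla\hat S=(1+YZ)(\nabla\hat S_0)(1+ZY).
\]
As $\|Y\|\le2$ and $\|\hat G\|\le1/\gamma$, it follows that
$Q(\hat S)\le C_{W,\gamma}\,Q(\hat S_0)$.

For $V=0$ the momentum $k_2$ is conserved, and $Q(\hat S_0)=\sum Q(k_2)$. Each
sector is a ladder, with probes at $1,\dots,L$ and leads at $0$ and $L+1$. Put
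$b=2\cos k_2-E$, $t'=2|t\cos(k_2/2)|$ and $\psi_m=\phi_m+\phi_{m+1}$, where
$\phi$ and $u$ are the amplitudes on the pure and the absorbing leg. Away from
the source they satisfy
\begin{equation}\label{ladder}
\begin{aligned}
(2-b)\phi_m&=\psi_m+\psi_{m-1}+t'(u_m+u_{m-1}),\\
-t'\psi_m&=u_{m+1}+u_{m-1}+(b-i\gamma)u_m .
\end{aligned}
\end{equation}
To the right of the source, the total flux leaving through ports beyond $m$ is
the current
\[
j_m=2\,\big|\im(\bar\phi_m\phi_{m+1}+\bar u_mu_{m+1}+t'\bar u_m\phi_{m+1})\big| .
\]
It is nonincreasing in $m$. If $\|u\|$ is the norm over the window
$(m-\ell,m+\ell]$, then $j_{m-\ell}-j_{m+\ell}=2\gamma\|u\|^2$. Suppose that
$j_m\le2\gamma A\|u\|^2$ in every such window. Then the current decays by a
factor $A/(1+A)$ over each distance $2\ell$.

Let $\mathsf T(n,m)$ be the total transmission from ports $\le n$ to ports $>m$.
The wave beyond $n$ is determined by $\phi_n,\phi_{n+1},u_n,u_{n+1}$. The
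corresponding block of $\hat S_0$ therefore has rank at most four, and
$\mathsf T(n,n)\le4$. The waves traveling to the right contribute
\[
\frac1{2(L+1)^2}\sum_{n,m=0}^L\mathsf T\big(\min(n,m),\max(n,m)\big)
\]
to $Q(k_2)$, and by mirror symmetry those traveling to the left contribute the
same. Summing the geometric decay gives
\begin{equation}\label{sector}
Q(k_2)\le C\min\{1,\ \ell(1+A)/L\},
\end{equation}
with an absolute constant.

To find $A$, we eliminate $\phi$ from the current by Eq.~(\ref{ladder}). For
$\ell\ge3$,
\begin{equation}\label{cur}
|2-b|\,j_m\le2\,|\im\bar\psi_{m-1}\psi_m|+C\|u\|^2 .
\end{equation}
As $t'\psi=O(\|u\|)$, we may always take $\ell=3$ and $A=C/(t'^2|2-b|)$. For
$-4<E<0$ the zeros of $2-b$ in $k_2$ are simple. The sectors with $|q|\ge q_0$
thus contribute $O(\ln L)$ in total, for any fixed $q_0>0$.

For small $q$ we follow the dependence on $E$. Equation (\ref{ladder}) implies
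\[
\psi_{l+1}+\psi_{l-1}+b\psi_l=-t'(u_{l+1}+2u_l+u_{l-1}).
\]
Let $\psi^0_l=\alpha_+e^{ik_1l}+\alpha_-e^{-ik_1l}$ be the free solution which
agrees with $\psi$ at $m-1$ and $m$. For a large fixed $\ell=\ell(E)$,
\[
2\,|\im\bar\psi_{m-1}\psi_m|\le v\big(|\alpha_+|^2+|\alpha_-|^2\big)
\le\frac v\ell\sum_{|l-m|<\ell-1}|\psi^0_l|^2 .
\]
In this range $\psi-\psi^0=O(t'\|u\|)$ and
$\sum|\psi_l|^2\le(4+\gamma)^2\|u\|^2/t'^2$. As $q\to0$ we have
$t'\sim|tq|$, $2-b\to E+4$ and $v\to\sqrt{-E(E+4)}$. If $q_0$ is small enough,
Eq.~(\ref{cur}) therefore gives $\ell(1+A)\le C_\gamma\Phi^2/q^2$ for
$0<|q|<q_0$. By Eq.~(\ref{sector}), the sectors with $|q|<q_0$ contribute at
most $C_\gamma(1+\Phi\sqrt L)$. This proves the upper bound in Eq.~(\ref{two}).

For $0<E<4$ we have $2-b\ge E$, so every sector with $|q|\ge q_0$ contributes
$O(1/L)$. For small $q$ we have $b<-2-E/2$. The sector then has no open
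channel, and the entries of $K$ decay exponentially, uniformly in $q$. From
$[\theta,\hat G_0]=-\hat G_0[\theta,K]\hat G_0$ we again get $Q(k_2)=O(1/L)$.
Hence $\E g=O(1)$.

\section{Conclusions}

Two pictures of transport have been proposed for a pure plane coupled to a
random one through a form factor with nodes. In the first, a single channel
survives and the phase is marginal \cite{XEE,XKE}. In the second, long-lived
waves near the node make the conductance grow as $\sqrt L$ \cite{HWRF}. We have
proved, for the Hamiltonian and the box disorder of Ref.~\cite{XKE}, that
$L^{1/2-o(1)}$ channels are transmitted almost perfectly. This holds at every
disorder strength and every energy in $(-4,0)$. The phase is therefore not
scale invariant, and interference cannot lower the growth exponent below $1/2$.

With a Lorentzian component the exponent is exactly $1/2$, and Eq.~(\ref{two})
also describes the ends of the window. At $E=0$ the coefficient of $\sqrt L$
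vanishes continuously, as $|E|^{1/4}$. At $E=-4$ it diverges as $(E+4)^{-1/4}$,
and below this energy the leads have no open channel.

For pure box disorder we have proved only the lower bound. A matching upper
bound, and the removal of the slowly varying factor in Eq.~(\ref{main}), are
not obtained here. Our results concern finite samples with periodic transverse
boundary conditions and do not decide the spectral type of the infinite
structure.

\end{document}
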